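# The triple convolution of half-integral weight forms and the mass of Duke–Imamoglu–Ikeda lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katsurada and Kim attached a Dirichlet series $D(s,h_1,h_2,h_3)$ to three eigenforms of half-integral weight, and continued it when $h_3$ is a Cohen Eisenstein series. We represent it as a period of a metaplectic Klingen Eisenstein series. This gives its continuation and functional equation for three cusp forms, and its holomorphy outside at most six points (after completion) in the Eisenstein case, answering both of their questions. We also find a second functional equation. It makes their conditional mass estimate for Duke–Imamoglu–Ikeda lifts unconditional, improves its exponent, and extends it to degree two.

## 1. Introduction

### The series

Let $h_i=\sum c_i(N)q^N$ ($i=1,2,3$) be Hecke eigenforms with real coefficients in the Kohnen plus spaces of weights $l_i+\frac12$ on $\Gamma_0(4)$. The forms $h_1,h_2$ are always cuspidal. As is implicit in [KK], the $l_i$ have the same parity, so that the three forms are supported on the same discriminants. Put
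$$\varepsilon=(-1)^{l_i},\quad \mu_i=l_i-\tfrac12,\quad \lambda_i(N)=c_i(N)N^{-\mu_i/2},\quad z=2s-l_1-l_2-l_3+\tfrac12,\quad w=\tfrac{z+1}2 .$$
Throughout, $\varepsilon N\equiv0,1\pmod 4$, and sums over $d$ run over fundamental discriminants (including $1$) with $\varepsilon d>0$.

At a prime $p$, let $a_i=x_i+x_i^{-1}$ be the unitarily normalized Hecke eigenvalue of the Shimura lift of $h_i$. Let $S_1,S_2,S_3$ be the elementary symmetric functions of the $a_i$. Put
$$\Delta_p(T)=\prod_{\pm,\pm,\pm}(1-x_1^{\pm1}x_2^{\pm1}x_3^{\pm1}T),\qquad P_p(\eta,T)=\sum_{j=0}^5P_j(\eta)T^j,$$
where $P_0=1$, $P_{5-j}(\eta)=\eta^3P_j(1/\eta)$, and
$$P_1=(1+\eta^2)S_1-\eta(S_2+2)-\eta^3,\qquad P_2=\eta^2(S_1^2-S_2-2)-\eta(S_1+S_3)-\eta^3S_1 .$$
The series of [KK, §3] is
$$D(s,h_1,h_2,h_3)=\sum_d\frac{\lambda_1(|d|)\lambda_2(|d|)\lambda_3(|d|)}{|d|^{w}}\prod_p\frac{P_p(\chi_d(p)p^{-1/2},p^{-2w})}{\Delta_p(p^{-2w})}.\tag{1}$$
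With $\Gamma_{\mathbb R}(x)=\pi^{-x/2}\Gamma(x/2)$, $\xi=\Gamma_{\mathbb R}\zeta$ and $g(z)=\Gamma_{\mathbb R}(z+1-\frac\varepsilon2)$, define
$$Z(z)=\zeta(2z+1)D(s,h_1,h_2,h_3),\qquad \Lambda(z)=g(z)\prod_{\pm,\pm}\Gamma_{\mathbb R}(z+1+\mu_1\pm\mu_2\pm\mu_3)\,Z(z).$$

Two misprints in [KK] should be noted. In their definition of $D$ the triple product $L$-function is printed at $s$; it should be at $2s$, as in their local formulas. Their completed series $\mathcal D$, as printed, is a constant times $(2\pi)^s\Lambda(z)$. Its factor $2^{-s}\pi^{-2s}$ should read $4^{-s}\pi^{-3s}$, which does not affect poles.

We also allow *Eisenstein data* with a parameter $\mu\in\mathbb C$:
$$\mu_3=\mu,\qquad x_3=p^{\mu},\qquad \lambda_3(|d|)=|d|^{\mu/2}L(\tfrac12+\mu,\chi_d).$$
We then write $Z(z,\mu)$ and $\Lambda(z,\mu)$. For $n$ even, $\varepsilon=(-1)^{n/2}$ and $\mu=\frac{n-1}2$, this is, up to a nonzero constant, the case where $h_3$ is the Cohen series $E_{n/2+1/2}$.

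### Previous results

Let $I_n(h_i)$ be the Duke–Imamoglu–Ikeda lift of degree $n$ and even weight $k_i=l_i+\frac n2$. Katsurada and Kim expressed the Rankin–Selberg convolution $R(s,I_n(h_1),I_n(h_2))$ through $D(s,h_1,h_2,E_{n/2+1/2})$. They deduced that this series is meromorphic and has a functional equation [KK, Theorems 4.1, 4.2]. For $n\ge4$ their argument divides by $L$-functions, so it leaves infinitely many possible poles. They asked:

* **Question 4.1.** Is $\mathcal D$ holomorphic outside $s=\frac{k_1+k_2}2-\frac j4$, $0\le j\le 2n+2$?
* **Question 4.2.** Does their theorem extend to cuspidal $h_3$, or is there a natural boundary?

For $F=I_n(h)$ of weight $k$, and the weight zero Siegel Eisenstein series $E_{n,0}$, put
$$M_F(t)=\frac1{\langle F,F\rangle}\int_{Sp_n(\mathbb Z)\backslash\mathbb H_n}|F(\Omega)|^2(\det Y)^k\,E_{n,0}\bigl(\Omega,\tfrac{n+1}4+it\bigr)\,d^*\Omega .$$
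Assuming a positive answer to Question 4.1, and for $n\geq4$, they obtained decay of $M_F(t)$ in $k$ with exponent $(n^2+2n-8)/8$ [KK, Theorem 5.1]. For $n=2$, Jääsaari, Lester and Saha [JLS] later proved full mass equidistribution under GRH. I know of no earlier answer to either question (beyond the case $n=2$ of the first, noted in [KK]), and of no unconditional decay estimate for $M_F(t)$.

### New results

**Theorem 1.** *Let $h_1,h_2,h_3$ be cuspidal, with $l_1\ge l_2\ge l_3$. Then $\Lambda$ is meromorphic on $\mathbb C$ and $\Lambda(z)=\Lambda(-z)$. Its poles are simple and lie among the points $\pm(\mu_3-1-2j)$ with $j\in\mathbb Z_{\geq 0}$ and $\mu_3-1-2j>0$.*

*The function $Z$ is entire, unless the $l_i$ are even and $l_1\ge l_2+l_3$. In that case its only possible pole is a simple one at $z=\frac12$.*

This answers Question 4.2: there is no natural boundary. I do not decide whether the exceptional pole occurs.

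Put $q(z)=4z^2-1$ if $\varepsilon=1$, and $q(z)=1$ otherwise. Let
$$\Pi(z,\mu)=((z+\mu)^2-1)((z-\mu)^2-1)\,q(z)q(\mu),\qquad \Xi(z,\mu)=g(\mu)\Lambda(z,\mu).$$

**Theorem 2.** *Let $l_1\ge l_2$. Then $\Pi\,\Xi$ is entire on $\mathbb C^2$, and it is $O(e^{|z|^2+|\mu|^2})$ when the real parts are bounded. Moreover*
$$\Xi(z,\mu)=\Xi(-z,\mu)=\Xi(z,-\mu)=\Xi(\mu,z).$$
*In particular, $\mathcal D(s,h_1,h_2,E_{n/2+1/2})$ is holomorphic outside the points $s=\frac{k_1+k_2}2-\frac j4$ with $j\in\{0,4,2n-2,2n+2\}$ or, when $4\mid n$, $j\in\{n,n+2\}$.*

This answers Question 4.1, with at most six points in place of $2n+3$.

**Theorem 3.** *Put $\delta_2=\frac14$, and $\delta_n=(n^2+2n-4)/8$ for even $n\ge4$. For every even $n\ge2$, every $t\in\mathbb R$ and $F=I_n(h)$ of weight $k$, we have unconditionally*
$$M_F(t)\ll_{n,t,\epsilon}k^{-\delta_n+\epsilon},\qquad \frac{R(k-\frac{n+1}4+it,F,F)}{\operatorname{Res}_{s=k}R(s,F,F)}\ll_{n,t,\epsilon}k^{\frac{n(n+1)}4-\delta_n+\epsilon}.$$

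So the subconvexity conjecture [KK, Conjecture 5.1] holds for all these lifts, including Saito–Kurokawa lifts. For $n\geq 4$ the bound beats the conditional one by $k^{1/2}$.

Our integral is a metaplectic analogue of Garrett's triple product integral [Ga], with one cusp form placed inside a Klingen Eisenstein series. The use of Bochner's tube theorem in §5 is the familiar device for Eisenstein series and multiple Dirichlet series (see [DGH]). Only Theorem 3 uses results of [KK].

## 2. Another formula for $D$

Fix $p$ and $d$, and put $\eta=\chi_d(p)p^{-1/2}$. Define $A_i(m)$ for $m\in\mathbb Z$ by
$$A_i(-1)=\eta,\qquad A_i(0)=1,\qquad A_i(m+1)=a_iA_i(m)-A_i(m-1).$$
The Hecke relations in the plus space, which hold also at $p=2$ [KZ], say that
$$\lambda_i(|d|b^2)=\lambda_i(|d|)\prod_pA_{i}(\operatorname{ord}_pb).\tag{2}$$
For Eisenstein data we take (2) as the definition. Then $\lambda_3(N)=N^{\mu/2}L_{\varepsilon N}(\frac12+\mu)$, where $L_\Delta$ is Zagier's function [Za, Proposition 3]:
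$$L_\Delta(u)=\frac{\zeta(2u)}{\zeta(u)}\sum_{c\ge1}\frac{\#\{b\bmod 2c:\ b^2\equiv\Delta \bmod 4c\}}{c^u},\qquad L_0(u)=\zeta(2u-1).$$
Put $Q_i=1-a_iT+T^2$ and $L_3(z)=\prod_pQ_3(p^{-z})^{-1}$.

**Lemma 4.** *For $\Re w$ large,*
$$D=L_3(2w)\sum_{N>0}\ \sum_{\substack{b_1,b_2\ge1\\(b_1,b_2)=1}}\frac{\lambda_1(Nb_1^2)\lambda_2(Nb_2^2)\lambda_3(N)}{(Nb_1^2b_2^2)^w}.$$

*Proof.* By (2), we must show that $\Delta_pG=P_p$, where
$$G(\eta,T)=Q_3^{-1}\sum_{m\ge0}T^mA_3(m)\sum_{\min(j_1,j_2)=0}T^{j_1+j_2}A_1(m+j_1)A_2(m+j_2).$$
We treat $x_i,\eta,T$ as indeterminates and sum geometric series as rational functions.

We have $A_i(m)=\sum_{u=x_i^{\pm1}}C_\eta(u)u^m$ with $C_\eta(u)=(u-\eta)/(u-u^{-1})$. Hence
$$G=\sum_{u_i=x_i^{\pm1}}\frac{C_\eta(u_1)C_\eta(u_2)C_\eta(u_3)\,(1-T^2u_1u_2)}{Q_3(1-Tu_1)(1-Tu_2)(1-Tu_1u_2u_3)}.$$
So $Q_1Q_2Q_3\Delta_pG$ is a polynomial in $T$. Since $C_{1/\eta}(1/u)=C_\eta(u)/(\eta u)$, we also get
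$$G(1/\eta,1/T)=\eta^{-3}T^3G(\eta,T).\tag{3}$$

Put $B_i(m)=A_i(m)-TA_i(m-1)$, so that $\sum_{j\ge0}T^jA_i(m+j)=B_i(m)/Q_i$. Then
$$\begin{aligned}Q_1Q_2Q_3G&=\sum_{m\ge0}T^mA_3(m)\bigl[(B_1B_2)(m)-T^2(B_1B_2)(m+1)\bigr]\\&=\sum_{m\ge0}T^m(B_1B_2B_3)(m)+\eta T(1-\eta T)^2 .\end{aligned}\tag{4}$$
This is symmetric in the three indices. We claim that it vanishes when $Q_3=0$.

Since $B_3(m)-TB_3(m+1)=Q_3A_3(m)$, we then have $B_3(m)=T^{-m}(1-\eta T)$. The function $V(m)=B_1(m)B_2(m-1)-B_1(m-1)B_2(m)$ satisfies
$$V(m+1)-V(m)=(a_1-a_2)(B_1B_2)(m),\qquad V(0)=(a_1-a_2)\eta T(1-\eta T).$$
It is a combination of the sequences $(u_1u_2)^m$, so telescoping gives $\sum_{m\geq0}(B_1B_2)(m)=-\eta T(1-\eta T)$. This proves the claim.

By symmetry, $\Delta_pG$ is a polynomial in $T$. By (3), it has degree at most $5$, and its coefficients obey the same reflection rule as the $P_j$. It remains to compare the coefficients of $T$ and $T^2$. With $e_i=a_i-\eta$, formula (4) gives $G=1+G_1T+G_2T^2+\cdots$, where
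$$G_1=S_1-2\eta+e_1e_2e_3,$$
$$G_2=S_1^2-S_2-3-2\eta S_1+\eta^2+\sum_i(a_ie_i-1)\prod_{j\ne i}e_j+\prod_i(a_ie_i-1).$$
Also $\Delta_p=1-S_3T+\Delta_2T^2+\cdots$ with $\Delta_2=\sum_{i<j}a_i^2a_j^2-2\sum_i a_i^2+4$. Expanding gives $G_1-S_3=P_1$ and $G_2-S_3G_1+\Delta_2=P_2$. ∎

## 3. Vector-valued forms

Write $e(x)=e^{2\pi ix}$. In degree $r=1$ or $2$, consider the column of theta functions
$$\theta_a(\Omega,u)=\sum_{x\in\mathbb Z^r+a/2}e({}^tx\Omega x+2\,{}^txu),\qquad a\in(\mathbb Z/2)^r.$$
Apart from the usual exponential factor in $u$, it transforms under $\gamma\in Sp_r(\mathbb Z)$ by a matrix cocycle $J(\gamma,\Omega)$. This matrix is a square root of $\delta=\det(C\Omega+D)$ times a constant unitary matrix.

Write $\kappa=l_1+\frac12=\frac\varepsilon2+2M$ with $M\geq1$ an integer. Define the unitary cocycle
$$U(\gamma,\Omega)=(\delta/|\delta|)^{2M}|\delta|^{-1/2}J(\gamma,\Omega),$$
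with $\overline J$ in place of $J$ if $\varepsilon=-1$. For row-valued $\Phi$, put $(\Phi|\gamma)(\Omega)=\Phi(\gamma\Omega)U(\gamma,\Omega)$. Let $\mathbf e_a$ and $\mathbf e_a^*$ be the standard columns and rows. The definition gives three rules:

* For $\Omega\mapsto\Omega+S$, we have $\mathbf e_a^*U=e(\varepsilon\,{}^taSa/4)\mathbf e_a^*$.
* For $\Omega\mapsto A\Omega\,{}^tA$, we have $\mathbf e_a^*U=\mathbf e^*_{{}^tAa}$.
* The two standard copies of $SL_2(\mathbb Z)$ in $Sp_2(\mathbb Z)$ act through $U(\gamma,\Omega_{11})\otimes1$ and $1\otimes U(\gamma,\Omega_{22})$.

For cuspidal $h_i$ with $l_i\le l_1$, and $\tau=x+iy$, put
$$F_i(\tau)=\sum_{N>0}\frac{\lambda_i(N)}{\sqrt N}W_{\kappa/2,\mu_i/2}(\pi Ny)\,e(Nx/4)\,\mathbf e_N .$$
Up to a constant, this is the vector-valued form attached to $h_i$ (see [EZ, §5]), raised to weight $\kappa$ by Maass operators. It is a cusp form satisfying $F_i(\gamma\tau)=U(\gamma,\tau)F_i(\tau)$.

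Next define, with $(x)_M$ the rising factorial,
$$\rho(\mu)=\Bigl(\frac{\mu+1}2+\frac\varepsilon4\Bigr)_M,\qquad \omega(\mu)=\rho(\mu)\xi(2\mu+1),$$
$$E^*(\tau,\mu)=\omega(\mu)\sum_{\gamma\in\Gamma_\infty\backslash SL_2(\mathbb Z)}\bigl(y^{(1+\mu)/2}\mathbf e_0^*\bigr)\big|\gamma .$$
Let $E_0(\tau,\mu)=\sum\Im(\gamma\tau)^{(1+\mu)/2}$ be the ordinary Eisenstein series.

**Lemma 5.** *The constant term of $E^*$ is $(\omega(\mu)y^{(1+\mu)/2}+\omega(-\mu)y^{(1-\mu)/2})\mathbf e_0^*$. Up to a nonzero constant independent of $\mu$, the function $E^*/g(\mu)$ has the form*
$$\phi(\tau)=\sum_{N>0}\frac{\lambda_3(N)}{\sqrt N}W_{\kappa/2,\mu_3/2}(\pi Ny)\,e(-Nx/4)\,\mathbf e_N^*+(\text{terms with }N\le0)\tag{5}$$
*with Eisenstein data. The function $q(\mu)E^*(\tau,\mu)$ is entire and even in $\mu$. For $A>1$ and $|\Re\mu|\le A$, it is $O_A(e^{C|\mu|}E_0(\tau,A))$, with $C$ depending only on $A$ and $\kappa$.*

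*Proof.* If $\gamma$ has bottom row $(c,d')$ with $c>0$, Poisson summation in $\theta_0$ gives
$$U(\gamma,\tau)_{0a}=\frac{e(-\varepsilon/8)}{\sqrt{2c}}\Bigl(\frac{c\tau+d'}{|c\tau+d'|}\Bigr)^{\kappa}\sum_{b\bmod c}e\Bigl(\frac{\varepsilon d'(2b+a)^2}{4c}\Bigr).$$
In the Fourier coefficients, the sums over $d'\bmod c$ are therefore Ramanujan sums, and the sum over $c$ produces Zagier's series. Put $\alpha=\frac{1+\mu}2$. The terms with $c>0$ contribute to the coefficient of $e(-Nx/4)\mathbf e_N^*$ the quantity
$$\frac{(-1)^M\omega(\mu)L_{\varepsilon N}(\frac12+\mu)}{\sqrt2\,\zeta(2\mu+1)}\times\begin{cases}\dfrac{\pi^\alpha|N/4|^{\alpha-1}}{\Gamma(\alpha\pm\kappa/2)}W_{\pm\kappa/2,\mu/2}(\pi|N|y),&\pm N>0,\\[3mm]\dfrac{2^{1-\mu}\pi\,\Gamma(\mu)\,y^{1-\alpha}}{\Gamma(\alpha+\kappa/2)\Gamma(\alpha-\kappa/2)},&N=0.\end{cases}$$
By the duplication formula, this is $\omega(-\mu)y^{1-\alpha}$ for $N=0$. For $\pm N>0$ it is
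$$\pi^{-\alpha}\Gamma(\alpha\mp\tfrac\varepsilon4)\,|N|^{(\mu-1)/2}L_{\varepsilon N}(\tfrac12+\mu)\,W_{\pm\kappa/2,\mu/2}(\pi|N|y),$$
multiplied by $\rho(\mu)\rho(-\mu)$ when $N<0$.

The functional equation of Dirichlet $L$-functions shows that every Fourier coefficient is even in $\mu$. The only possible poles are simple ones at $\pm\frac12$. If $\varepsilon=-1$, these can occur only for $N\leq0$, and they cancel because $\rho(-\frac12)=0$. The bound follows from the expansion on the fundamental domain, and then holds everywhere because $U$ is unitary. ∎

Classically, $(\mu^2-1)\xi(\mu+1)E_0(\tau,\mu)$ is also entire and even, and satisfies the same bound.

If $h_3$ is cuspidal, we take $\phi={}^t\overline{F_3}$. It too satisfies $\phi|\gamma=\phi$ and has the form (5).

## 4. The integral representation

Let $\Gamma=Sp_2(\mathbb Z)\subset GL_4(\mathbb Z)$. Let $\Gamma_Q$ be the Klingen parabolic subgroup, the stabilizer of the row vector $\pm(0,0,1,0)$. For $Y=\Im\Omega$, put $Y_2=Y_{22}$ and $Y_1=\det Y/Y_2$. For either choice of $\phi$, the function
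$$\Phi_z(\Omega)=Y_1^{1+z/2}\,\mathbf e_0^*\otimes\phi(\Omega_{22})$$
is $\Gamma_Q$-invariant by the three rules. For $\Re z$ large, the series
$$\mathcal E(\Omega;\phi,z)=\sum_{\gamma\in\Gamma_Q\backslash\Gamma}\Phi_z|\gamma$$
converges absolutely, and the sum of the norms of its terms has moderate growth. Put
$$L^\natural(z)=\Gamma_{\mathbb R}(z+\mu_3)\Gamma_{\mathbb R}(z-\mu_3)L_3(z),\qquad \nu(z)=\omega(z)L^\natural(z+1),$$
$$I(z)=\iint_{(SL_2(\mathbb Z)\backslash\mathbb H)^2}\mathcal E(\operatorname{diag}(\tau_1,\tau_2);\phi,z)\,\bigl(F_1(\tau_1)\otimes F_2(\tau_2)\bigr)\prod_{i=1}^2\frac{dx_i\,dy_i}{y_i^2}.$$

**Proposition 6.** *For $\Re z$ large, $\nu(z)I(z)=C\Lambda(z)$, where $C\ne0$ depends only on $l_1$.*

*Proof.* The cosets correspond to primitive vectors $\pm(v_1,v_2)\in\mathbb Z^2\oplus\mathbb Z^2$, where the two copies of $SL_2(\mathbb Z)$ act on the two summands. The vectors with $v_2=0$ contribute an Eisenstein series in $\tau_1$ tensored with $\phi(\tau_2)$. This integrates to zero against the cusp form $F_1$. The vectors with $v_1=0$ likewise contribute zero.

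Every other vector determines a pair of rational lines, and $SL_2(\mathbb Z)^2$ is transitive on such pairs with stabilizer $\Gamma_\infty^2$. Over the standard pair lie the vectors $\pm(0,0,b_2,-b_1)$, with $b_1,b_2$ coprime and nonzero. The corresponding coset is represented by $\Omega\mapsto A\Omega\,{}^tA$, where $A\in SL_2(\mathbb Z)$ has second row $(b_1,b_2)$. Unfolding gives
$$I=2\sum_{\substack{b_1,b_2\ge1\\(b_1,b_2)=1}}\iint_{(\Gamma_\infty\backslash\mathbb H)^2}\Bigl(\frac{y_1y_2}{b_1^2y_1+b_2^2y_2}\Bigr)^{w+\frac12}\sum_{a\bmod2}\phi_a(b_1^2\tau_1+b_2^2\tau_2)\prod_{i=1}^2F_{i,ab_i}(\tau_i)\frac{dx_i\,dy_i}{y_i^2}.$$
The $x_i$-integrals pair the $N$-th term of $\phi$ with the $Nb_i^2$-th term of $F_i$. Thus only $N>0$ survives. Substituting $u_i=\pi Nb_i^2y_i$ and applying Lemma 4, we obtain
$$I=2\pi^{3/2-w}\,\mathcal J\,D/L_3(2w),\tag{6}$$
where
$$\mathcal J=\int_0^\infty\!\!\int_0^\infty\Bigl(\frac{u_1u_2}{u_1+u_2}\Bigr)^{w+\frac12}W_{\kappa/2,\mu_3/2}(u_1+u_2)\prod_{i=1}^2W_{\kappa/2,\mu_i/2}(u_i)\frac{du_i}{u_i^2}.$$

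Put $r=(l_1-l_2)/2$ and $c=\mu_2+1$. Then
$$W_{\kappa/2,\mu_1/2}(u)=u^{\kappa/2}e^{-u/2},\qquad W_{\kappa/2,\mu_2/2}(u)=(-1)^r(c)_r\,u^{c/2}e^{-u/2}\sum_{j=0}^r\frac{(-r)_j}{j!\,(c)_j}u^j.$$
Integrate first along $u_1+u_2=v$, which is a beta integral. Then use [GR, 7.621.11]:
$$\int_0^\infty v^{x-1}e^{-v/2}W_{a,b}(v)\,dv=\frac{\Gamma(x+\frac12+b)\Gamma(x+\frac12-b)}{\Gamma(x-a+1)}.$$
In the $j$-th term, the factor $\Gamma(w+\frac{\mu_2}2+j)$ from the beta integral cancels this denominator. With $\beta_\pm=w+\frac12(\mu_1+\mu_2\pm\mu_3)$ and $c'=2w+\mu_1-r$, we find
$$\mathcal J=(-1)^r(c)_r\frac{\Gamma(w+\frac{\mu_1}2)\Gamma(\beta_+)\Gamma(\beta_-)}{\Gamma(c')}\,{}_3F_2(-r,\beta_+,\beta_-;c,c';1).$$
Since $c+c'=1-r+\beta_++\beta_-$, the Pfaff–Saalschütz formula evaluates the last factor as
$$(-1)^r\frac{(w+\frac{\mu_3}2)_r(w-\frac{\mu_3}2)_r}{(c)_r(c')_r}.$$
Hence
$$\mathcal J=\frac{\Gamma(w+\frac{\mu_1}2)\prod_{\pm,\pm}\Gamma(w+\frac{\mu_1\pm\mu_2\pm\mu_3}2)}{\Gamma(2w+\mu_1)\Gamma(w+\frac{\mu_3}2)\Gamma(w-\frac{\mu_3}2)}.$$

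Finally,
$$\nu(z)=\pi^{\frac12-4w}\frac{\Gamma(w+\frac{\mu_1+1}2)\Gamma(2w-\frac12)}{\Gamma(w+\frac\varepsilon4)}\Gamma(w+\tfrac{\mu_3}2)\Gamma(w-\tfrac{\mu_3}2)\,\zeta(2z+1)L_3(2w).$$
Multiply this by (6), and apply the duplication formula to $\Gamma(2w-\frac12)$ and $\Gamma(2w+\mu_1)$. The result is
$$\nu(z)I(z)=2^{\frac12-\mu_1}\pi^{2-5w}\,\Gamma(w-\tfrac\varepsilon4)\prod_{\pm,\pm}\Gamma\bigl(w+\tfrac{\mu_1\pm\mu_2\pm\mu_3}2\bigr)Z(z)=C\Lambda(z).\qquad∎$$

## 5. Proof of Theorem 2

Let $\Gamma_P$ be the Siegel parabolic subgroup and $\Gamma_B=\Gamma_P\cap\Gamma_Q$. Consider
$$\mathcal B(\Omega;z,\mu)=\Pi(z,\mu)\,\omega(z)\omega(\mu)\,\xi(z+\mu+1)\xi(z-\mu+1)\sum_{\gamma\in\Gamma_B\backslash\Gamma}\bigl(Y_1^{1+z/2}Y_2^{(1+\mu)/2}\mathbf e_0^*\bigr)\big|\gamma .$$
The sum is majorized by the scalar minimal parabolic Eisenstein series. That series converges, with moderate growth, on
$$\mathcal C=\{\Re\mu>1,\ \Re z>\Re\mu+1\}.$$
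Let $H(z,\mu)$ be the integral of $\mathcal B$ against $F_1\otimes F_2$ on the diagonal. We continue $H$ in two ways.

*Summing first over $\Gamma_B\backslash\Gamma_Q$* gives $\mathcal B=\Pi\,\nu(z)\,\mathcal E(\Omega;E^*(\cdot,\mu),z)$. Apply the bound of Lemma 5 with $\max(1,|\Re\mu|)<A<\Re z-1$. It shows that this series is majorized by a convergent scalar series on
$$\mathcal C_1=\{\Re z>2,\ |\Re\mu|<\Re z-1\}.$$
So $H$ is holomorphic on $\mathcal C_1$ and even in $\mu$. By Lemma 5 and Proposition 6, $H$ is a nonzero constant times $\Pi\,\Xi$.

*Summing first over $\Gamma_B\backslash\Gamma_P$* gives a sum over $\Gamma_P\backslash\Gamma$ of translates of
$$(\det Y)^{(z+\mu+3)/4}\,E_0\Bigl(\frac{Y_{12}+i\sqrt{\det Y}}{Y_{22}},\,z-\mu\Bigr)\mathbf e_0^*.$$
Apply the bound for $E_0$ with $\max(1,|\Re(z-\mu)|)<A<\Re(z+\mu)-2$. It shows that $H$ is holomorphic on
$$\mathcal C_2=\{\Re z>1,\ \Re\mu>1,\ \Re(z+\mu)>3\}.$$
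The functional equation of $E_0$ gives $H(z,\mu)=H(\mu,z)$ there.

On both tubes, $H\ll e^{C(|z|+|\mu|)}$ when the real parts stay in a compact subset of the base.

The maps $\mu\mapsto-\mu$ and $z\leftrightarrow\mu$ generate the group $W$ of the eight signed permutations. The four images of $\mathcal C_1$ are pairwise disjoint, and so are the four images of $\mathcal C_2$. Their overlaps are the eight images of $\mathcal C=\mathcal C_1\cap\mathcal C_2$. Hence $H$ extends to a $W$-invariant holomorphic function on their union. This union is a connected tube with convex hull $\mathbb C^2$. By Bochner's theorem [Hö, Theorem 2.5.10], $H$ is entire.

Any bounded subset of $\mathbb R^2$ lies in the convex hull of a connected, relatively compact open subset of the base. Over that subset, $f=e^{z^2+\mu^2}H$ is bounded. Applying Bochner's theorem to $1/(f-c)$ for $|c|>\sup|f|$ shows that the same bound holds over the convex hull. This proves the growth estimate.

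Finally, take $\mu=\frac{n-1}2$ and $\varepsilon=(-1)^{n/2}$. Then $g(\mu)q(\mu)$ is finite and nonzero. So $\Lambda$ can have poles only at $z=\pm\frac{n+1}2$, at $z=\pm\frac{n-3}2$ and, if $4\mid n$, at $z=\pm\frac12$. The point $s=\frac{k_1+k_2}2-\frac j4$ corresponds to $z=\frac{n+1-j}2$, which gives the stated list. ∎

## 6. Proof of Theorem 1

Now $\phi={}^t\overline{F_3}$. By strong approximation, our invariant row-valued functions are automorphic forms on the adelic metaplectic group. They have a fixed type $\otimes_v\varrho_v$ under the maximal compact subgroup. Here $\varrho_2$ is the finite Weil representation underlying $U$, and the other $\varrho_v$ are one-dimensional. Let $I_v(\mu)$ and $I_v(z,\mu)$ be the normalized genuine principal series containing the local components of $y^{(1+\mu)/2}\mathbf e_0^*$ and $Y_1^{1+z/2}Y_2^{(1+\mu)/2}\mathbf e_0^*$.

We use two known results.

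**(A)** The form $\phi$ generates an irreducible cuspidal representation $\otimes_v\sigma_v$, and $\sigma_v$ embeds in $I_v(s_v)$. Here $s_\infty=\mu_3$, and $p^{s_p}+p^{-s_p}=a_3$ for every prime $p$, including $2$. See [HI], and also [LS] for the prime $2$. (The parameters are normalized compatibly with ours: the coefficients of $E^*(\cdot,\mu)$ satisfy the same relations (2), with $a_3=p^\mu+p^{-\mu}$.)

**(B)** Langlands' theory holds for covering groups [MW, II.1.7 and IV.1]. Thus $\mathcal E(\Omega;\phi,z)$ is meromorphic in $z$, with locally uniform moderate growth away from its poles. Its Klingen constant term is $\Phi_z+\mathcal M(z)\Phi_z$, where $\mathcal M(z)$ is the standard intertwining operator. It equals the Eisenstein series formed from $\mathcal M(z)\Phi_z$. Its poles, with their orders, are those of this constant term.

**The constant term.** A section of type $\varrho_v$ in a principal series is determined by its value at the identity. At $v=2$ that value must be fixed by integral translations, so it is a multiple of $\mathbf e_0^*$. Hence the type occurs exactly once at every place, and the intertwining operators act on it by scalars.

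By (A) and induction in stages, the local factor of $\mathcal M(z)$ is the restriction of the composite
$$I_v(z,s_v)\to I_v(s_v,z)\to I_v(s_v,-z)\to I_v(-z,s_v).$$
The outer arrows are integrals in the $SL_2$ of the Siegel Levi subgroup. The cover splits over this group, and its maximal compact subgroup fixes $\mathbf e_0^*$. So these arrows give the ordinary spherical factors $\zeta_v(z\mp s_v)/\zeta_v(z\mp s_v+1)$, where $\zeta_\infty=\Gamma_{\mathbb R}$.

The middle arrow gives the scalar of the degree one operator $I_v(z)\to I_v(-z)$. By Lemma 5, the product of these scalars over all $v$ is $\omega(-z)/\omega(z)$. Therefore
$$\mathcal M(z)\Phi_z=\frac{\omega(-z)L^\natural(z)}{\omega(z)L^\natural(z+1)}\,\Phi_{-z}.$$

**The functional equation.** The completed $L$-function of the Shimura lift of $h_3$ is the entire function
$$\Gamma_{\mathbb R}(z+\mu_3)\Gamma_{\mathbb R}(z+\mu_3+1)L_3(z)=(2\pi)^{-l_3}L^\natural(z)\prod_{j=0}^{l_3-1}(z-\mu_3+2j).$$
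Under $z\mapsto1-z$, both the left side and the polynomial are multiplied by $(-1)^{l_3}$. So $L^\natural(z)=L^\natural(1-z)$. Its poles are simple and lie among the $\mu_3-2j$. By the symmetry, $\frac12$ is not a pole.

It follows that $\nu(z)\mathcal E$ has constant term $\nu(z)\Phi_z+\nu(-z)\Phi_{-z}$. By (B), $\nu(z)\mathcal E$ is even in $z$. Proposition 6 now gives the continuation and functional equation of $\Lambda$.

**The poles of $\Lambda$.** Let $\Re z\ge0$. The function $\nu(z)$ has at most simple poles, at $0$ and at the points $\mu_3-1-2j$. Next consider
$$\nu(-z)=\rho(-z)\xi(2z)L^\natural(z).$$
The polynomial $\rho(-z)$ vanishes at every $z\equiv\mu_1\pmod 2$ with $0<z\le\mu_1$. It therefore cancels the poles of $L^\natural(z)$. If $\varepsilon=-1$, it also cancels the pole of $\xi(2z)$ at $\frac12$. If $\varepsilon=1$, then $\frac12$ is already of the form $\mu_3-1-2j$. A simple pole at $0$ is impossible for an even function. By (B), the poles of $\Lambda$ are as stated.

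**The poles of $Z$.** The negative poles of $\Lambda$ are congruent to $-\frac\varepsilon2$ modulo $2$. Every negative number in this class is a pole of $g$. So $Z$ is holomorphic for $\Re z\le0$.

We have $\sum_{N\le X}\lambda_i(N)^2\ll X$, and $\lambda_3(|d|)\ll|d|^{3/14+\epsilon}$ by Iwaniec [Iw]. By Deligne's bound, the Euler factors in (1) are $1+O(p^{-2\Re w})$, uniformly in $d$. So (1) converges absolutely for $\Re w>\frac{17}{14}$, that is, for $\Re z>\frac{10}7$.

Since $\frac{10}7<\frac32$, the only remaining candidate is $z=\frac12$ with $\varepsilon=1$. There the gamma factor contains $\Gamma_{\mathbb R}(l_1-l_2-l_3+2)$, which has a pole when $l_1<l_2+l_3$. In that case $Z$ is regular at $\frac12$ as well. ∎

## 7. Proof of Theorem 3

Let $h_1=h_2=h$, $l=k-\frac n2$ and $\mu_0=\frac{n-1}2$. Implied constants may depend on $n,t,\epsilon$. Let $f$ be the Shimura lift of $h$. We normalize its $L$-functions to have centre $\frac12$, and put $\mathcal L(x)=\zeta(x)L(x,\operatorname{Ad}f)$.

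**Normalization.** By the Kohnen–Zagier formula [KZ], we may scale $h$ so that
$$\lambda(|d|)^2=L(\tfrac12,f\otimes\chi_d),\qquad \langle h,h\rangle\asymp(4\pi)^{-l}\Gamma(l+\tfrac12)L(1,\operatorname{Ad}f).$$
Recall that $k^{-\epsilon}\ll L(1,\operatorname{Ad}f)\ll k^\epsilon$ [HL].

In the variable $z=2s-2k+\frac{n+1}2$, the formula of [KK, Theorem 4.1] reads
$$R(s,F,F)=2^{ns}\,\frac{c_nZ(z,\mu_0)\,\mathcal L_{n/2-1}(z)+c_n'\lambda(1)^2\zeta(z+\frac12)\,\mathcal L_{n/2}(z)}{\zeta(z+\frac{n+1}2)\prod_{i=1}^{n/2}\zeta(2z+n+1-2i)}.\tag{7}$$
Here $\mathcal L_r(z)=\prod_{i=1}^r\mathcal L(z+r+\frac32-2i)$, and $c_n\ne0$ and $c_n'$ depend only on $n$. By [KK, Theorem 4.2(2)], the residue of $D$ at $s=k$ is a nonzero constant, depending only on $n$, times
$$(4\pi)^k\langle h,h\rangle L(\tfrac{n+1}2,f)/\Gamma(l+\tfrac12).$$
At $s=k$, all the zeta and $L$-factors in (7) lie in their range of absolute convergence. Hence
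$$\operatorname{Res}_{s=k}R(s,F,F)\gg2^{nk}k^{-\epsilon}.\tag{8}$$

**Reciprocity.** We must bound (7) at $z=2it$. The equation $\Xi(z,\mu)=\Xi(\mu,z)$ and Stirling's formula give, with $x=\mu_0-2it$,
$$Z(2it,\mu_0)=\frac{\Gamma_{\mathbb R}(1+x)\Gamma_{\mathbb R}(2l+x)}{\Gamma_{\mathbb R}(1-x)\Gamma_{\mathbb R}(2l-x)}\,Z(\mu_0,2it)\ll k^{\mu_0}|Z(\mu_0,2it)|.\tag{9}$$
For $\mu=2it$ all the $x_i$ have modulus one. So the $d$-th term of $Z(z,2it)$ is holomorphic for $\Re z>0$, and for $\Re z\ge\frac12$ it is
$$\ll\lambda(|d|)^2\,|L(\tfrac12+2it,\chi_d)|\,|d|^{-(1+\Re z)/2}.\tag{10}$$

**Mean values.** For $X\ge1$ we have
$$\sum_{|d|\le X}\lambda(|d|)^2\ll(k+X)k^\epsilon,\qquad\sum_{|d|\le X}\lambda(|d|)^4\ll(kX)^{1+\epsilon},\qquad\sum_{|d|\le X}|L(\tfrac12+2it,\chi_d)|^4\ll X^{1+\epsilon}.$$

For the first, integrate $|h|^2y^{l-3/2}$ over $0\le x\le1$, $y\ge l/(100X)$. This region covers $\Gamma_0(4)\backslash\mathbb H$ at most $O(1+X/l)$ times. By Parseval, the integral is $\gg(4\pi)^{-l}\Gamma(l-\frac12)\sum_{N\le X}\lambda(N)^2$.

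For the second, the approximate functional equation of $L(\frac12,f\otimes\chi_d)$ has length $(kX)^{1+\epsilon}$. Separate the variables by Mellin inversion, and apply Deligne's bound and Heath-Brown's large sieve [HB, Corollary 2]:
$$\sum_{|d|\le X}\Bigl|\sum_{m\le K}\alpha_m\chi_d(m)\Bigr|^2\ll(XK)^\epsilon(X+K)\sum_{m_1m_2=\square}|\alpha_{m_1}\alpha_{m_2}|.$$
The third bound is [HB, Theorem 2].

Put $S(X)=\sum_{|d|\le X}\lambda(|d|)^2|L(\frac12+2it,\chi_d)|$. Cauchy–Schwarz, and Hölder with exponents $2,4,4$, give respectively
$$S(X)\ll(kX)^\epsilon k^{1/2}X,\qquad S(X)\ll(kX)^\epsilon(k+X)^{1/2}k^{1/4}X^{1/2}.\tag{11}$$

**The case $n\ge4$.** Here $(1+\mu_0)/2\ge\frac54$. So (10) and the first bound in (11) give $Z(\mu_0,2it)\ll k^{1/2+\epsilon}$. By (9),
$$Z(2it,\mu_0)\ll k^{n/2+\epsilon}.$$
For an integer $j$, the value $\mathcal L(\frac12-j+2it)$ is $O(1)$ if $j<0$. It is $O(k^{1/2+\epsilon})$ if $j=0$, by convexity, and $O(k^{2j})$ if $j>0$, by the functional equation. Multiplying over $j=r-1,r-3,\dots,1-r$ gives $\mathcal L_r(2it)\ll k^{r^2/2+\epsilon}$. Also $\lambda(1)^2\ll k^{1/2+\epsilon}$ by convexity.

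Both terms in the numerator of (7) are therefore $O(k^{n^2/8+1/2+\epsilon})$. The reciprocal of the denominator is finite at $z=2it$ and independent of $k$. With (8), this gives the stated bound for $R$, because $\frac{n^2}8+\frac12=\frac{n(n+1)}4-\delta_n$.

**The case $n=2$.** Now $\mu_0=\frac12$ and $\lambda(1)=0$. Write $(\Pi\,\Xi)(z,2it)=\gamma(z)Z(z,2it)$. The factor $\gamma$ is holomorphic for $\Re z>0$ and nonzero at $\frac12$. It depends on $k$ only through $\Gamma_{\mathbb R}(2l+z+2it)\Gamma_{\mathbb R}(2l+z-2it)$. So on a fixed line $\Re z=A>0$,
$$\gamma(z)/\gamma(\tfrac12)\ll k^{A-1/2}(1+|z|)^4.$$
By Theorem 2, $\gamma Z$ is entire, even, and $O(e^{|z|^2})$ in vertical strips. The residue theorem gives
$$Z(\tfrac12,2it)=\frac1{2\pi i}\int_{(2)}\frac{\gamma(z)}{\gamma(\frac12)}\,Z(z,2it)\,e^{2z^2-1/2}\,\frac{2z\,dz}{z^2-\frac14}.$$
Insert the sum over $d$. For $|d|\le k^2$, move the line to $\Re z=\frac12+\epsilon$. By (10) and the second bound in (11), with $X$ running over powers of $2$,
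$$Z(\tfrac12,2it)\ll k^\epsilon\sum_{X\le2k^2}\frac{S(X)}{X^{3/4}}+k^{3/2}\sum_{X>k^2}\frac{S(X)}{X^{3/2}}\ll k^{3/4+\epsilon}.$$
By (9), $Z(2it,\frac12)\ll k^{5/4+\epsilon}$. Since $\frac54=\frac32-\delta_2$, formulas (7) and (8) give the stated bound for $R$.

**The mass.** Put $s_t=k-\frac{n+1}4+it$ and $G_n(s)=(4\pi)^{-ns}\prod_{j=0}^{n-1}\Gamma(s-\frac j2)$. Rankin–Selberg unfolding [KK, §2.3] gives, with $C_n$ depending only on $n$,
$$M_F(t)=C_n\,\frac{G_n(s_t)}{G_n(k)}\cdot\frac{R(s_t,F,F)}{\operatorname{Res}_{s=k}R(s,F,F)}.$$
By Stirling's formula, $G_n(s_t)/G_n(k)\ll k^{-n(n+1)/4}$. Hence $M_F(t)\ll k^{-\delta_n+\epsilon}$. ∎
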